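\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\g{\mathfrak g}\def\h{\mathfrak h}\def\m{\mathfrak m}
\def\Hop{\mathcal H}\def\Jop{\mathcal J}\def\Kop{\mathcal K}\def\Rop{\mathcal R}
\def\pa{\parallel}\def\pe{\perp}
\def\<{\langle}\def\>{\rangle}
\def\ad{\operatorname{ad}}\def\Im{\operatorname{Im}}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Q{\mathbb H}

\begin{document}
\title{Classification of bi-Hamiltonian mKdV systems by symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Non-stretching curve flows in a Riemannian symmetric space produce multi-component mKdV systems with compatible Hamiltonian and symplectic operators, both weakly nonlocal and of first order. The converse is proved here, for any number of components and any invertible dispersion matrix. Compatible pairs with the mKdV scaling, whose nonlocal factors vanish at $u=0$, correspond bijectively to a class of metric symmetric Lie algebras with a derivation. In the definite case, every indecomposable nonlinear pair comes from curve flows in an irreducible compact symmetric space, apart from defocusing versions that exist only for scalar dispersion. Compatibility need not be assumed: it follows if one third-order flow preserves both operators. As an application, all coupled $Sp(1)\times Sp(n-1)$-invariant systems of this kind are found for the two sets of fields considered by Anco and Asadi, and their two mKdV systems receive a uniqueness characterization.
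\end{abstract}
\maketitle

\section{Introduction}

The modified Korteweg--de Vries (mKdV) equation governs the curvature of a plane curve under a suitable non-stretching motion \cite{GP}. In higher-dimensional spaces of constant curvature, the components of the normal vector in a parallel frame obey a vector mKdV equation, and the structure equations of the frame supply its two Hamiltonian structures \cite{SW03}.

Anco \cite{Anco08} extended this to Riemannian symmetric spaces $G/H$. Each tangent direction gives a Hamiltonian operator $\Hop$ and a compatible symplectic operator $\Jop$, which generate an mKdV system, its higher flows and a sine-Gordon (SG) system. Anco and Asadi \cite{AA12} worked out the spaces $SU(2n)/Sp(n)$ and $Sp(n+1)/Sp(1)\times Sp(n)$ and obtained two hierarchies with $Sp(1)\times Sp(n-1)$ invariance. The second mKdV system, found in quaternionic form in \cite{AA09}, has quadratic terms and two dispersion coefficients in the ratio $1:4$. They noted that there was no classification of symplectically-invariant systems with which to compare these examples. Further spaces are treated in \cite{Anco06,AAA}.

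All of this work passes from a geometry to a pair of operators. In the present paper we go in the opposite direction and show that the construction is exhaustive.

We start from two first-order weakly nonlocal operators with the mKdV scaling, assuming no Lie algebra, Lax pair or invariance group. We prove that they are bi-Hamiltonian if and only if their coefficients are structure constants of a metric symmetric Lie algebra with a derivation (Theorem~\ref{thm:main}). If the leading coefficient of $\Hop$ is definite, the indecomposable nonlinear pairs are those of curve flows in irreducible compact symmetric spaces, together with certain defocusing versions (Theorem~\ref{thm:riem}). The same conclusions hold if the operators are only known to be preserved by one third-order system (Theorem~\ref{thm:flow}).

We then list the coupled $Sp(1)\times Sp(n-1)$-invariant systems for the fields used in \cite{AA12} (Theorem~\ref{thm:sp}). Up to scalings and signs there are three for a quaternionic vector, when $n>2$, and four for an imaginary quaternion coupled to a quaternionic vector. The $SU(2n)/Sp(n)$ system is the only one of the three without full rotational invariance. The $Sp(n+1)/Sp(1)\times Sp(n)$ system is the only one of the four with unequal dispersion coefficients.

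These results relate to earlier work as follows.

The closest classification is due to Svinolupov \cite{Svin}, with a sharper form by Shestakov and Sokolov \cite{SS}. It links systems $u_t=u_{xxx}+\cdots$ having a higher symmetry to Jordan triple systems. There the number of components is arbitrary, but the dispersion matrix is scalar. Other classifications assume rotational invariance \cite{SoW,TW} or two components \cite{MNW}. None of these restrictions is needed here. On the other hand, those papers assume only higher symmetries, while we assume two invariant operators, so our results do not contain theirs.

The direction from Lie algebras to operators is known. Besides \cite{Anco08}, it can be obtained by Dirac reduction of a current algebra \cite{DKV}, and our proof of that direction is a form of this reduction. The prototype for the converse is the correspondence between linear local Hamiltonian operators and Lie algebras \cite{DN}. To our knowledge, no converse was known for the nonlocal pairs arising from curve flows.

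The proof uses the symbolic representation of differential polynomials \cite{SW98,MN}. We show that the Jacobi identity of the missing Lie algebra can be read off from the poles of a single rational symbol. Rebuilding a Lie algebra from a three-form and an orthogonal representation is an idea found in Kostant's work \cite{Kostant}.

Section~\ref{sec:ops} recalls the curve flow operators and defines the class to be classified. Section~\ref{sec:alg} contains the algebra that we need. The general classification is proved in Section~\ref{sec:main}, and the symplectically-invariant case is treated in Section~\ref{sec:sp}. Some remarks follow in Section~\ref{sec:rem}.

\section{Parallel moving frames and weakly nonlocal operators}\label{sec:ops}

Let $G/H$ be an irreducible Riemannian symmetric space of compact type, possibly a simple Lie group. Give $\g=\h\oplus\m$ a positive invariant inner product. Fix $e\neq0$ in $\m$, put $A=\ad(e)$, and let the subscripts $\pa$ and $\pe$ refer to the kernel and image of $A$. A curve whose tangent vector stays in the orbit of $e$ has an $H$-parallel frame, with connection $u(x)\in\h_\pe$. Define
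\begin{equation}\label{pair}
\Kop=D_x+[u,\cdot\,]_\pe-[u,D_x^{-1}[u,\cdot\,]_\pa],\qquad
\Hop=\Kop|_{\h_\pe},\qquad
\Jop=-A^{-1}\Kop|_{\m_\pe}A^{-1},
\end{equation}
and $\Rop=\Hop\Jop$.

\begin{theorem}[{\cite{Anco08}; see \cite[Section 2]{AA12}}]\label{thm:anco}
For $|e|=1$, non-stretching flows of such curves induce equations $u_t=\Rop h+h$ with $h\in\h_\pe$. The operators $\Hop$ and $\Jop^{-1}$ are compatible Hamiltonian operators. The choice $h=u_x$ gives an mKdV system, and $\Jop h=0$ gives an SG system.
\end{theorem}

Now forget the geometry. Let $u$ take values in a finite-dimensional real vector space $V$, and give $u$ and $D_x$ weight one. An operator is weakly nonlocal \cite{MaN} if it is a differential operator plus finitely many terms $aD_x^{-1}b^{\,t}$, where here $a$ and $b$ are differential polynomials. We call skew-adjoint operators $\Hop:V^*\to V$ and $\Jop:V\to V^*$ an \emph{admissible pair} if
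\begin{enumerate}
\item both are weakly nonlocal and homogeneous of weight one;
\item their coefficients of $D_x$ are invertible;
\item all the factors $a,b$ vanish at $u=0$.
\end{enumerate}

The leading coefficient of $\Hop$ defines a nondegenerate symmetric form $(\cdot,\cdot)$, which identifies $V^*$ with $V$. By weight, the factors $a,b$ are linear in $u$. By skew-adjointness, they form a symmetric tensor, which can be diagonalized. So an admissible pair is
\begin{equation}\label{adm}
\begin{aligned}
\Hop&=D_x+B(u)+\textstyle\sum_i\epsilon_i\,X_iu\,D_x^{-1}(X_iu,\cdot\,),\\
\Jop&=\Lambda D_x+C(u)+\textstyle\sum_j\delta_j\,Y_ju\,D_x^{-1}(Y_ju,\cdot\,).
\end{aligned}
\end{equation}
Here $\Lambda$ is symmetric and invertible, $B(u)$ and $C(u)$ are skew and linear in $u$, and $\epsilon_i,\delta_j=\pm1$. The $X_i$ are linearly independent endomorphisms of $V$, and so are the $Y_j$. We call $\Lambda$ the \emph{dispersion matrix}. The pair is \emph{decomposable} if it is a direct sum of pairs in two separate sets of fields.

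As in \cite{Anco08,AA12}, the calculus is formal. We make it precise by symbols. Let $\int F\,dx$ be a power series in $u$ that is multilinear in test functions $\xi_1,\ldots,\xi_l$. To obtain its symbol of degree $r$, substitute
\[
u\to u_1\exp(p_1x)+\cdots+u_r\exp(p_rx),\qquad \xi_i\to\xi_i\exp(k_ix),
\]
and keep the part linear in each of $u_1,\ldots,u_r$. Replace $D_x^{\pm1}$ by the corresponding power of the total frequency on which it acts. The result is a rational function on the hyperplane $\sum p_a+\sum k_i=0$. The equation $\int F\,dx=0$ means that all these functions vanish. In particular, total derivatives integrate to zero and $D_x^{-1}$ is skew. The operator $\Jop^{-1}$ is defined as a power series in $u$.

A skew operator $P$ is \emph{Hamiltonian} if its Jacobiator
\begin{equation}\label{T}
T=\sum_{\rm cyclic}\int\big(P'[P\xi_3]\xi_1,\xi_2\big)\,dx
\end{equation}
vanishes, where $P'$ is the Fr\'echet derivative. An admissible pair is \emph{bi-Hamiltonian} if $\Hop+\lambda^2\Jop^{-1}$ is Hamiltonian for all $\lambda$. This says that $\Hop$ is Hamiltonian, $\Jop$ is symplectic, and the two are compatible \cite{Dorfman}.

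\section{Algebraic preliminaries}\label{sec:alg}

For a three-form $\varphi$ and an endomorphism $E$, write
\[
(E\cdot\varphi)(x,y,z)=\varphi(Ex,y,z)+\varphi(x,Ey,z)+\varphi(x,y,Ez).
\]
On a space with a nondegenerate symmetric form, $\varphi$ defines a skew bracket by $\<[x,y],z\>=\varphi(x,y,z)$. A skew map $E$ is a derivation of this bracket exactly when $E\cdot\varphi=0$.

\subsection{Symmetric quadruples}
A \emph{symmetric quadruple} $(\g,\<\cdot,\cdot\>,\theta,A)$ consists of
\begin{itemize}
\item a finite-dimensional real Lie algebra $\g$ with a nondegenerate invariant symmetric form $\<\cdot,\cdot\>$;
\item an isometric involutive automorphism $\theta$, with $+1$ and $-1$ eigenspaces $\h$ and $\m$;
\item a skew derivation $A$ with $A\theta=-\theta A$ and $\g=\ker A\oplus\operatorname{im}A$.
\end{itemize}
Put $\g_\pa=\ker A$, $W=\operatorname{im}A$ and $V=\h\cap W$. Then $W=V\oplus AV$ and $[\g_\pa,W]\subset W$.

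The quadruple is \emph{reduced} if $\g_\pa$ contains no nonzero ideal of $\g$. An element of $\g_\pa$ that commutes with $V$ also commutes with $AV$, and these elements form an ideal. So being reduced means that there is no such nonzero element. By duality, it also means that $[V,W]_\pa$ spans $\g_\pa$, and then $W$ generates $\g$.

For a reduced quadruple, \eqref{pair} is an admissible pair with $\Lambda=-A^{-2}|_V$.

\begin{lemma}\label{lem:alg}
Let a reduced quadruple be given, with three-form $\varphi$.

1. Suppose $W=W_1\oplus W_2$ is an orthogonal splitting, invariant under $\theta$ and $A$, with $[W_1,W_2]=0$. Then the quadruple and its pair split accordingly.

2. Let $w_1,w_2,w_3\in W\otimes\C$ satisfy $Aw_i=a_iw_i$, and put $\xi_i=\frac12(w_i+\theta w_i)$. Then $\varphi(w_1,w_2,w_3)=0$ unless $a_1+a_2+a_3=0$, in which case
\begin{equation}\label{triangle}
\varphi(w_1,w_2,w_3)=2\varphi(w_1,w_2,\xi_3)=4\big(B(\xi_1)\xi_2,\xi_3\big).
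\end{equation}
\end{lemma}

\begin{proof}
1. The subalgebras generated by $W_1$ and $W_2$ commute and together generate $\g$, so they are ideals spanning $\g$. They are orthogonal by invariance of the form, so the sum is direct.

2. The first claim is $A\cdot\varphi=0$. The vector $\theta w_i$ has eigenvalue $-a_i\ne0$. If $\sum a_i=0$, applying $\theta$ to one or two of the arguments therefore gives zero. Applying it to all three leaves $\varphi$ unchanged. Expanding the $\xi_i$ gives \eqref{triangle}.
\end{proof}

\subsection{Frame form of an admissible pair}
Every admissible pair can be written as in \eqref{pair}, with $\ad(u)$ replaced by a linear map that need not come from a Lie bracket.

\begin{lemma}\label{lem:frame}
For an admissible pair there exist an orthogonal sum $\g=\h\oplus\m$ of spaces with nondegenerate symmetric forms, a skew map $A$, and a linear map $\rho:V\to\mathfrak{so}(\h)\oplus\mathfrak{so}(\m)$ with these properties.

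1. $A$ interchanges $\h$ and $\m$. With $\g_\pa=\ker A$ and $W=\operatorname{im}A$, we have $\g=\g_\pa\oplus W$, and $\h\cap W=V$ isometrically.

2. $\rho(u)\g_\pa\subset W$, and the vectors $(\rho(u)w)_\pa$ with $u\in V$, $w\in W$ span $\g_\pa$.

3. The pair is given by \eqref{pair} with $\rho(u)$ in place of $[u,\cdot\,]$.

These data are unique up to a unique isomorphism fixing $V$.
\end{lemma}

\begin{proof}
Let $\h_\pa$ and $\m_\pa$ have orthogonal bases $\zeta_i$ and $\eta_j$, with squares $\epsilon_i$ and $\delta_j$. Let $\m_\pe$ be a copy $\{\bar\xi\}$ of $V$ with $\<\bar\xi,\bar\xi'\>=(\Lambda\xi,\xi')$. Put $A\bar\xi=\xi$, $A\xi=-\overline{\Lambda^{-1}\xi}$, and
\begin{align*}
\rho(u)\xi&=B(u)\xi-\textstyle\sum_i\epsilon_i(X_iu,\xi)\zeta_i,&
\rho(u)\zeta_i&=X_iu,\\
\rho(u)\bar\xi&=\overline{\Lambda^{-1}C(u)\xi}-\textstyle\sum_j\delta_j(Y_ju,\xi)\eta_j,&
\rho(u)\eta_j&=\overline{\Lambda^{-1}Y_ju}.
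\end{align*}
These maps are skew. They give $\Kop\xi=\Hop\xi$ and $\Kop\bar\xi=-A\Jop\xi$, which is property 3. No nonzero element of $\g_\pa$ is killed by all $\rho(u)$, so property 2 follows by duality.

For uniqueness, $\Lambda,B,C$ determine $W$, $A$ and the $W$-block of $\rho$. The tensors $\sum\epsilon_iX_i\otimes X_i$ and $\sum\delta_jY_j\otimes Y_j$ determine the spans of the $X_i$ and of the $Y_j$, with their bilinear forms. By property 2 these spans are $\h_\pa$ and $\m_\pa$.
\end{proof}

\section{Bi-Hamiltonian soliton equations and symmetric spaces}\label{sec:main}

\subsection{Hamiltonian operators}
Fix an admissible pair in the form of Lemma~\ref{lem:frame}. Put
\[
P=\Hop+\lambda^2\Jop^{-1},\qquad L=D_x+\rho(u)+\lambda A .
\]
We lift a $V$-valued function $\xi$ to the $\g$-valued series
\[
y=\xi-D_x^{-1}(\rho(u)\xi)_\pa-\lambda\big(D_x+\rho(u)\big)^{-1}A\xi ,
\]
where the last inverse is taken on $\m$. The components of $Ly$ in $\m$ and $\h_\pa$ vanish. Eliminating $y_{\m_\pa}$ gives $\Kop y_{\m_\pe}=-\lambda A\xi$, so
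\[
Ly=\Hop\xi-\lambda^2A\Kop^{-1}A\xi=P\xi .
\]
The lowest-degree symbols of the components of $y$ in $W$ and $\g_\pa$ are, respectively,
\begin{equation}\label{lowest}
y^0=\xi-\frac{\lambda}{k}A\xi,\qquad -\frac{(\rho(u)y^0)_\pa}{p+k}.
\end{equation}
For fixed $\lambda\neq0$, the vectors $y^0$ span $W$ as $\xi$ and $k$ vary.

We have $\int(P\xi_1,\xi_2)\,dx=\int\<Ly_1,y_2\>\,dx$. When $u$ is varied, the variations of $y_1,y_2$ are orthogonal to $V$. They drop out because $L$ is skew and $Ly_i\in V$. Writing $\beta(u,y,y')=\<\rho(u)y,y'\>$, we get
\begin{equation}\label{Tbeta}
\int(P'[\xi_3]\xi_1,\xi_2)\,dx=\int\beta(\xi_3,y_1,y_2)\,dx,\qquad
T=\sum_{\rm cyclic}\int\beta(Ly_3,y_1,y_2)\,dx .
\end{equation}

Suppose that $\beta(u,\cdot,\cdot)=\varphi(u,\cdot,\cdot)$ for some three-form $\varphi$ on $\g$. The terms with $D_x$ in $T$ then add up to a total derivative, leaving
\begin{equation}\label{Tphi}
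T=\int(\Phi_u+\lambda\Psi)(y_1,y_2,y_3)\,dx,\qquad
\Phi_u=\rho(u)\cdot\varphi,\quad \Psi=A\cdot\varphi .
\end{equation}
For a symmetric quadruple, $\Phi_u=\Psi=0$, and so its pair is bi-Hamiltonian.

Conversely, assume that $T=0$ for all $\lambda$. We construct the Lie bracket in four steps.

\smallskip
\emph{Step 1: a three-form exists.}
Put $\lambda=0$ in \eqref{Tbeta}. In degree zero,
\[
k_1\beta(\xi_1,\xi_2,\xi_3)+k_2\beta(\xi_2,\xi_3,\xi_1)+k_3\beta(\xi_3,\xi_1,\xi_2)=0
\quad\text{whenever } k_1+k_2+k_3=0 .
\]
The three coefficients are therefore equal, so $\beta$ is alternating on $V$.

In degree one, a pole at $p+k_1=0$ arises only from the $\h_\pa$-component of $y_1$. On this hyperplane $k_3=-k_2$, and the residue is
\[
-k_2\big(\beta(\xi_3,\xi_2,\zeta)+\beta(\xi_2,\xi_3,\zeta)\big),\qquad \zeta=(\rho(u)\xi_1)_\pa .
\]
These $\zeta$ span $\h_\pa$. Also $\beta(V,V,\m)=0$. Hence $\beta(\xi,\xi',y)$ is skew in $\xi,\xi'\in V$ for every $y\in\g$.

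It follows that $\beta$ extends to a three-form $\varphi$. Its components with all arguments in $\h_\pa\oplus\m$ are free, and for now we set them to zero. Then $\varphi$ is \emph{even}, meaning that it vanishes on an odd number of arguments from $\m$, and
\begin{equation}\label{W00}
\varphi(W,\g_\pa,\g_\pa)=0 .
\end{equation}
The two adjustments made below preserve both properties. Since $\varphi$ is even, $\Psi$ vanishes on an even number of arguments from $\m$.

\smallskip
\emph{Step 2: $\Psi$ can be made zero.}
The symbol of degree zero in \eqref{Tphi} is
\[
-\lambda^2\sum_{\rm cyclic}\frac{\Psi(\xi_1,\xi_2,A\xi_3)}{k_3}
-\lambda^4\frac{\Psi(A\xi_1,A\xi_2,A\xi_3)}{k_1k_2k_3}.
\]
The functions $1/k_i$ are linearly independent on the plane $\sum k_i=0$. Thus $\Psi=0$ on $W\times W\times W$.

In degree one, a pole at $p+k_1=0$ can now arise only from the $\g_\pa$-component of $y_1$ inside $\Psi$. On this hyperplane $k_1$ and $k_2=-k_3$ are independent, and the vectors $(\rho(u)y_1^0)_\pa$ span $\g_\pa$. With $s=\lambda/k_2$, the residue gives
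\[
\Psi(\zeta,\ \xi_2-sA\xi_2,\ \xi_3+sA\xi_3)=0\qquad\text{for all }\zeta\in\g_\pa\text{ and all }s .
\]
For $\zeta\in\m_\pa$, the coefficients of $s^0$ and $s^2$ show that $\Psi(\zeta,W,W)=0$. For $\zeta\in\h_\pa$, the coefficient of $s$ reads
\[
\varphi(\zeta,\xi_2,A^2\xi_3)=\varphi(\zeta,A^2\xi_2,\xi_3).
\]
The left side is therefore skew in $\xi_2,\xi_3$, and we may redefine the free components
\[
\varphi(\zeta,A\xi_2,A\xi_3):=-\varphi(\zeta,\xi_2,A^2\xi_3),\qquad \zeta\in\h_\pa .
\]
This makes $\Psi(\h_\pa,W,W)=0$ without changing the components already treated. Finally, $\Psi(\g_\pa,\g_\pa,\g)=0$ by \eqref{W00}. So $\Psi=0$.

\smallskip
\emph{Step 3: $\Phi_u$ can be made zero.}
Put $\lambda=1$. The symbol of degree one is now $\Phi_u(y_1^0,y_2^0,y_3^0)$, with $k_1,k_2,k_3$ independent. Hence $\Phi_u=0$ on $W\times W\times W$.

In degree two, only terms with exactly one argument in $\g_\pa$ remain. The six hyperplanes $p_a+k_i=0$ are distinct. The residue at $p_1+k_1=0$ is
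\[
-\Phi_{u_2}\big((\rho(u_1)y_1^0)_\pa,\,y_2^0,\,y_3^0\big),
\]
and the $k_i$ are still independent. Hence $\Phi_u(\g_\pa,W,W)=0$.

In degree three, only terms with exactly two arguments in $\g_\pa$ remain. Put $q_i=p_i+k_i$, so that $q_1+q_2+q_3=0$. With $w_i=y_i^0$ and $\zeta_i=(\rho(u_i)w_i)_\pa$, put
\[
F_1=\Phi_{u_1}(w_1,\zeta_2,\zeta_3),\qquad
F_2=\Phi_{u_2}(\zeta_1,w_2,\zeta_3),\qquad
F_3=\Phi_{u_3}(\zeta_1,\zeta_2,w_3).
\]
The symbol is
\[
\frac{q_1F_1+q_2F_2+q_3F_3}{q_1q_2q_3}
\]
plus five similar terms in which the pairs $(u_a,p_a)$ are permuted. Fix generic $k_i$ and replace $q_i$ by $\varepsilon q_i$. The displayed term is of order $\varepsilon^{-2}$. Each other term is $O(\varepsilon^{-1})$, since a nontrivial permutation of three objects has at most one fixed point. Therefore $F_1=F_2=F_3$, and by linearity this holds for all $w_i\in W$.

View the common value as a trilinear function of the tensors $u_i\otimes w_i$. The expression $F_3$ shows that it depends on the first two only through $\zeta_1,\zeta_2$, and is skew in them. The expression $F_1$ shows the same for the last two. The map $u\otimes w\mapsto(\rho(u)w)_\pa$ is onto $\g_\pa$. So the common value is $\tau(\zeta_1,\zeta_2,\zeta_3)$ for an even three-form $\tau$ on $\g_\pa$.

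Replace $\varphi$ by $\varphi-\tau$. This subtracts $\tau(\zeta_1,\zeta_2,\zeta_3)$ from $F_3$, giving $\Phi_u(\g_\pa,\g_\pa,W)=0$. It changes neither $\Psi$ nor the other components of $\Phi_u$. By \eqref{W00}, $\Phi_u$ also vanishes on $\g_\pa\times\g_\pa\times\g_\pa$. So $\Phi_u=0$.

\smallskip
\emph{Step 4: the Jacobi identity.}
Give $\g$ the bracket defined by $\varphi$. Then $A$ and $\ad(u)=\rho(u)$ are derivations. For any derivation $E$ we have $\ad(Ex)=[E,\ad(x)]$. Hence the set of $x$ for which $\ad(x)$ is a derivation is an $A$-invariant subalgebra. It contains $V$, so it contains $W$, and by part 2 of Lemma~\ref{lem:frame} it is all of $\g$.

Thus $\g$ is a Lie algebra. Because $\varphi$ is even, the splitting $\h\oplus\m$ defines an automorphism $\theta$, and we have a reduced quadruple. Its bracket is determined by $\rho$ and $A$, since $\ad(Au)=[A,\rho(u)]$ and $W$ generates $\g$.

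\smallskip
Together with the uniqueness in Lemma~\ref{lem:frame}, this proves our main result.

\begin{theorem}\label{thm:main}
An admissible pair is bi-Hamiltonian if and only if it is the pair \eqref{pair} of a reduced symmetric quadruple. This gives a bijection between bi-Hamiltonian admissible pairs, up to linear changes of $u$, and isomorphism classes of reduced symmetric quadruples. Every linear symmetry of the pair extends uniquely to an automorphism of the quadruple.
\end{theorem}

No definiteness, semisimplicity or diagonalizability has been used.

\subsection{Geometric curve flows}\label{sec:geom}
Now let the pair be bi-Hamiltonian, with $(\cdot,\cdot)$ positive definite. Then $\Lambda$ is diagonalizable. Split $W=W_+\oplus W_-$ according to the sign of $-A^{-2}$. The eigenvalues of $A$ are imaginary on $W_+$ and real on $W_-$. A sum of one of each is not an eigenvalue, so $[W_+,W_-]=0$, and Lemma~\ref{lem:alg} splits the pair. Reversing the sign of $\Jop$ on one summand, we may assume $\Lambda>0$. Then $W$ is positive definite.

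Let $\mathfrak i$ be an $A$-invariant abelian ideal. By invariance of the form, $[\g,\mathfrak i]\subset\mathfrak i\cap\mathfrak i^\perp$. The right side is isotropic and $A$-invariant, so it lies in $\g_\pa$. For $\zeta\in\mathfrak i\cap\g_\pa$ this gives $[\zeta,W]\subset W\cap\g_\pa=0$, and so $\zeta=0$. Hence $\mathfrak i\subset W$ and $[\g,\mathfrak i]=0$.

In particular, the centre lies in $W$ and splits off orthogonally. It contributes a constant-coefficient pair. The complementary ideal is semisimple, since otherwise the last nonzero term in the derived series of its radical would be central. On it $A=\ad(e)$ with $e\in\m$. Therefore
\begin{equation}\label{decomp}
\g=\text{centre}\ \oplus\ \text{minimal $\theta$-invariant semisimple ideals},
\end{equation}
and this is a decomposition of the quadruple.

Suppose that $\g$ is one of these ideals, so it is simple or a sum of two simple ideals exchanged by $\theta$. The algebra $\g_\pa$ acts faithfully on $W$ by skew maps. It is therefore compactly embedded, and the Killing form is negative definite on it. It contains a Cartan subalgebra of $\g$, being the centralizer of the semisimple element $e$. A complex simple Lie algebra has no compactly embedded Cartan subalgebra, so the simple ideals of $\g$ are absolutely simple. Hence $\<\cdot,\cdot\>$ is a real multiple $c$ of the Killing form.

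If $c<0$, the Killing form is negative definite on $W$ too, and $\g$ is compact.

If $c>0$, the dimension of $\g_\pa$ equals the negative index of the Killing form. So $\g_\pa$ is maximal compact and $\g=\g_\pa\oplus W$ is a Cartan decomposition \cite{Helgason}. Then $[W,W]\subset\g_\pa$, so $B=C=0$. In each simple ideal $\g_\pa$ acts irreducibly on the part of $W$, so $\Lambda$ is scalar. Passing to the compact dual $\g_\pa\oplus\sqrt{-1}\,W$ is the substitution $u\to\sqrt{-1}\,u$, which reverses all the signs $\epsilon_i,\delta_j$. Conversely, if $\g$ is compact and $\Lambda$ is scalar, then $[W,W]\subset\g_\pa$ by Lemma~\ref{lem:alg}, and this substitution can be made.

We have proved the following converse of Theorem~\ref{thm:anco}.

\begin{theorem}\label{thm:riem}
A bi-Hamiltonian admissible pair with $(\cdot,\cdot)$ definite is a direct sum of indecomposable pairs. Up to linear changes of $u$ and constant factors in $\Hop$ and $\Jop$, the indecomposable pairs are:
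\begin{enumerate}
\item[(a)] $\Hop=\Jop=D_x$, with $\dim V=1$;
\item[(b)] the curve flow pair of an irreducible compact symmetric space $G/H$ and a nonzero $e\in\m$;
\item[(c)] a pair of type {\rm(b)} with scalar $\Lambda$, after reversing the sign of all nonlocal terms.
\end{enumerate}
\end{theorem}

The noncompact dual of $G/H$ gives $(\Hop,-\Jop)$, so it needs no separate entry. In case (b), Theorem~\ref{thm:anco} realizes the mKdV and SG systems of the pair as curve flows.

\begin{corollary}\label{cor:disp}
For an indecomposable pair as above, other than {\rm(a)}, the eigenvalues of $\Lambda$ are proportional to the numbers $\alpha(e)^{-2}$, where $\alpha$ runs over the restricted roots of $G/H$ that do not vanish on $e$. If there are exactly two eigenvalues, their ratio is $1:4$.
\end{corollary}

\begin{proof}
The first claim is $\Lambda=-\ad(e)^{-2}$. Suppose the nonzero values of $|\alpha(e)|$ are $a<b$ with $b\ne2a$. Then $b\pm a\notin\{0,a,b\}$, so the two eigenspaces of $A^2$ in $W$ commute. The pair then decomposes by Lemma~\ref{lem:alg}.
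\end{proof}

\subsection{mKdV flows}
Call $u_t=K$ a \emph{dispersive system} if $K$ is a differential polynomial of the form
\[
K=\Lambda_0u_{xxx}+\text{terms of degree at least two},\qquad \det\Lambda_0\ne0 .
\]
It \emph{preserves} a tensor if the Lie derivative along $K$ vanishes. For $\Hop$, this means that $\int(\Hop\xi_1,\xi_2)\,dx$ is conserved when $u_t=K$ and $\xi_{i\,t}=-K'^*\xi_i$. For $\Jop$, the test functions obey $\xi_{i\,t}=K'\xi_i$ instead.

For a bi-Hamiltonian admissible pair, $u_t=\Rop u_x$ is a dispersive system that preserves the pair. Indeed, each $Y_j$ is symmetric because $A$ commutes with $\ad(\m_\pa)$. So $\Jop u_x$ is local, and it is the gradient of a functional because $\Jop$ is closed and translation invariant. The $X_i$ are induced by $\h_\pa$ and generate symmetries of this functional. Hence $(X_iu,\Jop u_x)$ is a total derivative and $\Rop u_x$ is local. That this flow preserves both operators is the standard consequence of compatibility \cite{Dorfman}.

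For the converse we use a nonresonance argument familiar from \cite{SW98,MN}.

\begin{lemma}\label{lem:nonres}
Let a tensor be preserved by a dispersive system. If each of its nonzero symbols involves at least three frequencies, then it is zero.
\end{lemma}

\begin{proof}
Denote the frequencies of the symbol of lowest degree by $\kappa_1,\ldots,\kappa_r$. This symbol is annihilated by $\sum_j\kappa_j^3\Lambda_0^{(j)}$, where $\Lambda_0^{(j)}$ acts on the $j$th argument by $\Lambda_0$ or its transpose. The eigenvalues of this operator are $\sum c_j\kappa_j^3$ with all $c_j\ne0$. For $r\ge3$, none of them vanishes identically on $\sum\kappa_j=0$.
\end{proof}

\begin{theorem}\label{thm:flow}
Let a dispersive system $u_t=K$ preserve an admissible pair, on which no other condition is imposed.

1. The pair is bi-Hamiltonian, so it comes from a reduced symmetric quadruple.

2. $K$ commutes with all the flows $\Rop^lu_x$. It is the only dispersive system with leading coefficient $\Lambda_0$ that preserves the pair. In particular, $K=c\Rop u_x$ if $\Lambda_0=c\Lambda$.

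3. For a pair of type {\rm(b)} or {\rm(c)}, $\Lambda_0=\ad(f)\ad(e)^{-3}$ for some $f\in\m_\pa$ commuting with $\g_\pa$. If $\Lambda$ is scalar or $G/H$ has rank one, then $K$ is a multiple of $\Rop u_x$.
\end{theorem}

\begin{proof}
1. The system preserves $P$, and hence its Schouten bracket $T$. This has three test functions, so $T=0$ by Lemma~\ref{lem:nonres}.

2. The system preserves $\Rop$ and $u_x$, and hence $\Rop^lu_x$. The difference of two such systems with the same $\Lambda_0$ commutes with $\Rop u_x$ and has degree at least two. It vanishes by Lemma~\ref{lem:nonres}.

3. In degree zero, invariance of $\Hop$ and $\Jop$ says that $\Lambda_0$ is symmetric and commutes with $\Lambda$. Extend $\Lambda_0$ to $W$ so that it commutes with $A$. Put $\Delta=\Lambda_0A^3$ on $W$ and $\Delta=0$ on $\g_\pa$. This map is skew. We show that $\Delta\cdot\varphi=0$.

Consider the invariance of $\Hop$ in degree two. The nonlinear terms of $K$ act on the local part of $\Hop$ and produce no poles. The residue at $p_1+k_1=0$ gives
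\[
k_1^3\sum_i\epsilon_i[\Lambda_0,X_i]\otimes X_i+k_2^3\sum_i\epsilon_iX_i\otimes[\Lambda_0,X_i]=0,
\]
with $k_1,k_2$ independent. So $[\Lambda_0,X_i]=0$, and in the same way $[\Lambda_0,Y_j]=0$. Thus $\Lambda_0$ and $\Delta$ commute with $\ad(\g_\pa)$. With \eqref{W00}, this shows that $\Delta\cdot\varphi$ vanishes whenever one argument is in $\g_\pa$.

Next take $w_i\in W\otimes\C$ with $Aw_i=a_iw_i$, $\Lambda_0w_i=c_iw_i$ and $\varphi(w_1,w_2,w_3)\ne0$. Then $\sum a_i=0$. Put $\lambda=1$, $k_i=-a_i$ and $\xi_i=\frac12(w_i+\theta w_i)$. By \eqref{lowest}, $y_i^0=w_i$, so the degree-zero part of $P$ kills $\xi_i\exp(k_ix)$.

Evaluate the invariance of $P$ in degree one on the first two of these functions, with $u=\xi_3\exp(k_3x)$. The quadratic terms of $K$ occur only together with the degree-zero part of $P$, so they drop out. By \eqref{Tbeta}, what remains is
\[
\big(c_1k_1^3+c_2k_2^3+c_3k_3^3\big)\varphi(\xi_3,w_1,w_2)=0 .
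\]
By \eqref{triangle} we get $\sum c_ia_i^3=0$. Thus $\Delta\cdot\varphi=0$ on $W\times W\times W$ as well.

So $\Delta$ is a derivation of the semisimple algebra $\g$, and $\Delta=\ad(f)$. It anticommutes with $\theta$ and kills $\g_\pa$, which gives the stated properties of $f$. In rank one, $\m_\pa=\R e$ and part 2 applies. If $\Lambda$ is scalar, then $[W,W]\subset\g_\pa$. Distinct eigenspaces of $\Lambda_0$ in $W$ are orthogonal and $\g_\pa$-invariant, so they commute. By indecomposability $\Lambda_0$ is scalar, and part 2 applies again.
\end{proof}

\section{Bi-Hamiltonian soliton equations with $Sp(1)\times Sp(n-1)$ invariance}\label{sec:sp}

Let $n\ge2$ and $\Gamma=Sp(1)\times Sp(n-1)$. An element $(a,g)$ acts on $z\in\Im\Q$ and on a row vector $v\in\Q^{n-1}$ by $z\mapsto aza^{-1}$ and $v\mapsto avg^{-1}$. The two sets of fields in \cite{AA12} are
\[
u=v\in\Q^{n-1}\qquad\text{and}\qquad u=(z,v)\in\Im\Q\oplus\Q^{n-1}.
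\]
Consider a nonlinear $\Gamma$-invariant dispersive system that preserves a $\Gamma$-invariant admissible pair. In the second case assume that it is \emph{coupled}, meaning that it does not split into separate equations for $z$ and $v$.

By Theorems~\ref{thm:flow} and~\ref{thm:main}, $\Gamma$ acts by automorphisms of a reduced quadruple. The summands $\Im\Q$ and $\Q^{n-1}$ are absolutely irreducible and inequivalent. So $(\cdot,\cdot)$, $\Lambda$ and $\Lambda_0$ are scalar on each. Since $v\mapsto-v$ belongs to $\Gamma$, the substitution $v\to\sqrt{-1}\,v$ keeps the system and the pair real; here $\sqrt{-1}$ is a commuting scalar. It reverses the sign of the form on $\Q^{n-1}$, so we may assume that $(\cdot,\cdot)$ is positive definite.

The connected group $\Gamma$ preserves each summand in \eqref{decomp}. Suppose $\g$ is abelian or has more than one summand. Then part 2 of Theorem~\ref{thm:flow} makes the system linear, or a sum of multiples of the flows $\Rop z_x$ and $\Rop v_x$ of two separate pairs. Both cases are excluded. So the pair has type (b) or (c). In case (c) we substitute $u\to\sqrt{-1}\,u$ to reach case (b). Then $\Gamma$ acts through the stabilizer $H_\pa$ of $e$.

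\subsection{Scalar dispersion}
If $\Lambda$ is scalar, the orbit $H/H_\pa$ of $e$ is an irreducible symmetric $R$-space with isotropy representation $V$. Its rank is the cohomogeneity of $H_\pa$ on $V$. This is at most the cohomogeneity of $\Gamma$, which is one for $\Q^{n-1}$ and two for $\Im\Q\oplus\Q^{n-1}$.

We use the following part of the classification of irreducible symmetric $R$-spaces \cite{KN,Takeuchi}. Those of rank one, with their ambient spaces $G/H$, are
\[
\begin{array}{c|ccccc}
H/H_\pa&S^d&\R P^d&\C P^d&\Q P^d&\mathbb OP^2\\\hline
G/H&S^{d+1}&\frac{SU(d+1)}{SO(d+1)}&SU(d+1)&\frac{SU(2d+2)}{Sp(d+1)}&\frac{E_6}{F_4}
\end{array}
\]
Those of rank two and odd dimension are $(S^p\times S^q)/\mathbb Z_2$, with ambient space $SO(p+q+2)/SO(p+1)\times SO(q+1)$.

Let $V=\Q^{n-1}$. The complex projective space is excluded because $\Gamma$ commutes with no complex structure on $V$. The Cayley plane would need $n=5$, but then $\dim\Gamma=39$ exceeds $\dim Spin(9)=36$. There remain $S^{4n-4}$, $\R P^{4n-4}$ and $\Q P^{n-1}$. In the last case $\Gamma$ has the same Lie algebra as $H_\pa$.

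Let $V=\Im\Q\oplus\Q^{n-1}$, of odd dimension $4n-1$. There remain $S^{4n-1}$, $\R P^{4n-1}$ and $(S^p\times S^q)/\mathbb Z_2$. In the last case $\Gamma$ preserves both factors, so $\{p,q\}=\{3,4n-4\}$.

\subsection{Two dispersion coefficients}
Suppose that $\Lambda$ has different values on $\Im\Q$ and $\Q^{n-1}$. The corresponding parts of $W$ do not commute, and their bracket has no component in $\g_\pa$. So $B\ne0$ by \eqref{triangle}.

The $\Gamma$-invariant three-forms on $V$ are spanned by the determinant on $\Im\Q$ and the form $(zv,v')$. Part 2 of Lemma~\ref{lem:alg} excludes the determinant. It allows the second form only if the eigenvalues of $A$ belonging to $z$ are twice those belonging to $v$. After rescaling, $(\cdot,\cdot)$, $\Lambda$ and $B$ therefore agree with those of $\Q P^n=Sp(n+1)/Sp(1)\times Sp(n)$. By \eqref{triangle}, so does $\varphi$ on $W$.

It remains to show that the nonlocal terms agree. They are determined by the operators $\ad([w,w']_\pa)$ on $W$, and we compare these by a prolongation argument in the manner of Tanaka \cite{Tanaka}. Complexify, and write
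\[
W=\g_{-2}\oplus\g_{-1}\oplus\g_1\oplus\g_2
\]
for the eigenspaces of $A$. By \eqref{triangle}, the bracket $\g_1\times\g_1\to\g_2$ is given by the three forms $(I_j\cdot,\cdot)$, where $I_1,I_2,I_3$ are left multiplication by the imaginary quaternion units. In particular $[\g_1,\g_1]=\g_2$.

Fix $y\in\g_{-1}$. For $x,x'\in\g_1$ and $w\in\g_2$, the Jacobi identity gives
\[
[[x,y],w]=[x,[y,w]],\qquad [[x,y],x']-[[x',y],x]=[[x,x'],y].
\]
The right sides involve only $\varphi$ on $W$, so they are the same in our algebra and in that of $\Q P^n$. Let $E(x)$ be the difference of the two operators $\ad([x,y])$ on $\g_1$. The second identity says that $E(x)x'=E(x')x$. The first says that both operators act alike on $\g_2$. Since they are derivations, $E=E(x)$ satisfies $E^tI_j+I_jE=0$ for each $j$. Thus $E^t=I_jEI_j$, and
\[
E^t=I_3EI_3=-I_1(I_2EI_2)I_1=-I_1(I_1EI_1)I_1=-E .
\]
The tensor $(E(x)x',x'')$ is symmetric in $x,x'$ and skew in $x',x''$, so it is zero.

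Hence $\ad([x,y])$ is the same on $\g_1\oplus\g_2$ in both algebras, and by duality it is the same on $W$. The brackets $[\g_2,\g_{-2}]$ reduce to these through
\[
[[x,x'],w]=[x,[x',w]]-[x',[x,w]],\qquad w\in\g_{-2}.
\]
So the pair is that of $\Q P^n$, a space of rank one.

\subsection{mKdV flows}
In every case, part 3 of Theorem~\ref{thm:flow} shows that the system is a multiple of $\Rop u_x$. We write a dot for the real inner product, $v^*$ for the quaternionic conjugate transpose, and $N=\dim V$. After scaling, the flows $\Rop u_x$ are as follows.

The spaces $S^{N+1}$ and $SU(N+1)/SO(N+1)$ give the two rotationally-invariant equations \cite{SW03,Anco06}
\begin{align}
u_t&=u_{xxx}+3|u|^2u_x,\label{e1}\\
u_t&=u_{xxx}+3|u|^2u_x+3(u\cdot u_x)u .\label{e2}
\end{align}
The space $SU(2n)/Sp(n)$ gives the quaternionic form of the first mKdV system of \cite{AA12},
\begin{equation}\label{e3}
v_t=v_{xxx}+3|v|^2v_x+3(v_xv^*)v .
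\end{equation}
For $SO(4n+1)/SO(4)\times SO(4n-3)$, formula \eqref{pair} gives
\[
\Jop u_x=\Big(z_{xx}+\tfrac12(|z|^2+3|v|^2)z,\ \ v_{xx}+\tfrac12(|v|^2+3|z|^2)v\Big).
\]
Here $\Hop$ acts on the first component by $\xi\mapsto\xi_x+D_x^{-1}(\xi z^t-z\xi^t)\,z$, with $z$ viewed as a real column vector, and likewise on the second. After $u\to\sqrt2\,u$ we obtain a system of Svinolupov's type,
\begin{equation}\label{e4}
z_t=z_{xxx}+3|u|^2z_x+6(v\cdot v_x)z,\qquad
v_t=v_{xxx}+3|u|^2v_x+6(z\cdot z_x)v .
\end{equation}
The space $\Q P^n$ gives the system of \cite{AA09,AA12}. With $\sigma=\Im(v_xv^*)$, it is
\begin{equation}\label{e5}
\begin{aligned}
z_t&=z_{xxx}+6|z|^2z_x-6\big(\sigma_x+[z,\sigma]\big),\\
v_t&=4v_{xxx}+6z_xv_x+3z_{xx}v+6|u|^2v_x+3(|z|^2)_xv+6\sigma v+6|v|^2zv .
\end{aligned}
\end{equation}
Each of these systems preserves its own curve flow pair, which is $\Gamma$-invariant. This completes the proof of the following result.

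\begin{theorem}\label{thm:sp}
The nonlinear $Sp(1)\times Sp(n-1)$-invariant dispersive systems that preserve an invariant admissible pair are as follows.

1. On $\Q^{n-1}$, they are \eqref{e1}, \eqref{e2} and \eqref{e3}.

2. On $\Im\Q\oplus\Q^{n-1}$, the coupled ones are \eqref{e1}, \eqref{e2}, \eqref{e4} and \eqref{e5}.

Both lists are up to real scalings of $t,z,v$ and the substitution $v\to\sqrt{-1}\,v$. The substitution $z\to\sqrt{-1}\,z$ is also allowed, except in \eqref{e5}.
\end{theorem}

For $n=2$, equation \eqref{e3} is a rescaling of \eqref{e1}.

\section{Concluding remarks}\label{sec:rem}

Theorem~\ref{thm:riem} reduces the enumeration of definite admissible pairs to the table of restricted roots, because $\dim V$ is the number of positive roots not vanishing on $e$, counted with multiplicity. In type (b), two components occur only for $S^3$ and for singular $e$ in $SU(3)/SO(3)$. These give the complex mKdV and Sasa--Satsuma equations. Three components occur for $S^4$, $\C P^2$, one singular direction in $SU(4)/SO(4)$, the two singular directions in $Sp(2)/U(2)$, and the one-parameter family of regular directions in $SU(3)/SO(3)$.

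When the form is indefinite, Theorem~\ref{thm:main} includes algebras that are not reductive. For example, tensor a compact $\g$ with $\R[\varepsilon]/(\varepsilon^2)$, take the coefficient of $\varepsilon$ in the inner product as the invariant form, and put $A=(1+\varepsilon)\ad(e)$. The resulting dispersion matrix has nontrivial Jordan blocks.

The condition that the nonlocal factors vanish at $u=0$ cannot be dropped. The potential KdV equation $u_t=u_{xxx}+3u_x^2$ has the bi-Hamiltonian pair
\[
\Hop=D_x+2u_xD_x^{-1}+2D_x^{-1}u_x,\qquad \Jop=D_x,
\]
which is weakly nonlocal of weight one but is not of the form \eqref{pair}. We have not classified pairs with such constant factors. Nor have we classified the systems on $\Im\Q\oplus\Q^{n-1}$ that are assumed only to have a higher symmetry. Theorem~\ref{thm:sp} shows that no additional coupled system found in that way can preserve an invariant admissible pair.

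\end{document}
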